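\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=1.2in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}

\title{Degrees of freedom for overlapping confidence intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case error rate of comparing $k$ independent estimates by checking whether their confidence intervals overlap. If each interval has level $1-\beta$ and satisfies a simple tail condition, the probability that some non-overlapping pair is wrongly ordered is at most $1-(1-\beta)^{k-1}$, and the bound is sharp. The condition holds for Student intervals with separately estimated variances, for exact intervals in monotone likelihood ratio families, and for sign-test intervals. As a special case we obtain the exact worst-case error of Gabriel's comparison intervals. More generally, for symmetric intervals, a correct linear model with $m$ free parameters can be drawn through all $k$ of them with probability at least $(1-\beta)^{k-m}$, so the \v{S}id\'ak correction loses one degree of freedom per fitted parameter. We also find the sharp bound without symmetry. The proof reduces each interval to a three-valued one and then counts the faces of a polytope.
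\end{abstract}

\section{Introduction}

Few inferential habits are as widespread as plotting estimates with error bars and declaring two of them different when the bars do not overlap. The display is simple, and each bar can be computed by whatever method suits its own group. Its error rate, however, is understood mainly for normal estimates with comparable standard errors. For counts, for medians, or for three or more normal samples with unknown unequal variances, the usual finite-sample guarantee comes from requiring all $k$ intervals to cover at once. This pays for $k$ parameters, although comparisons involve only $k-1$.

This article shows that the extra parameter is free, and that no further saving is possible. The same question arises when we ask whether some regression function passes through all of the bars. There we prove an exact analog of the degrees-of-freedom correction for the chi-square test, with no asymptotics and no assumption on the relative lengths of the intervals.

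The main step is to identify the least favorable intervals. Conditioning on all intervals but one, we show that the remaining one may be replaced by an interval that is either a segment or one of its two endpoints. Once every interval has this form, the probability of a fit is a weighted count of the faces of a polytope, and a theorem of \citet{stanley1987} identifies the smallest possible count.

\subsection{Error bars and the overlap rule}

An analyst observes independent closed random intervals $I_1,\ldots,I_k$ for real parameters $\theta_1,\ldots,\theta_k$. Each $I_i$ is nonempty, with possibly infinite endpoints $L_i\le U_i$ and coverage at least $1-\beta$, where $\beta\in(0,1)$. The {\em overlap rule} declares $\theta_i>\theta_j$ whenever $L_i>U_j$. Its {\em familywise error rate} (FWER) is the probability of at least one false declaration, counting errors of direction.

Let $A$ be a $k\times m$ matrix of rank $m$, with $1\le m<k$ and rows $a_i^\top$. We study the event
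\begin{equation}\label{eq:fit}
\cF_A=\big\{\text{there is an }\eta\in\RR^m\text{ with }\theta_i+a_i^\top\eta\in I_i\text{ for all }i\big\}.
\end{equation}
If $\theta$ lies in the column space of $A$, then $\cF_A$ says that the linear model fits through all the bars. If $A=\mathbf 1$ is a column of ones, then on $\cF_{\mathbf 1}$ the inequality $L_i>U_j$ forces $\theta_i+\eta>\theta_j+\eta$. Hence
\begin{equation}\label{eq:fwer}
\mathrm{FWER}\le 1-\PP(\cF_{\mathbf 1}).
\end{equation}
Equality holds when all $\theta_i$ are equal, because intervals that meet pairwise have a common point.

Taking $\eta=0$ gives the {\em product bound} $\PP(\cF_A)\ge(1-\beta)^k$. Coverage alone cannot give more: if the intervals always miss by a great distance, and in different places, then a single miss destroys the overlap.

\subsection{Overlap under imbalance}\label{sec:prior}

For two normal estimates with known variances the overlap rule can be analyzed directly. Two 95\% intervals give a conservative 5\% test \citep{schenker2001}, and shorter bars can be tuned to the standard errors at hand \citep{goldstein1995}. For $k$ normal means with a pooled variance, \citet{gabriel1978} proposed {\em comparison intervals}, which mimic a pairwise test when the sample sizes are similar, and \citet{hochberg1982} studied refinements. Gabriel's method is offered in standard software, with a warning that it can be liberal under severe imbalance. To our knowledge its worst-case error has not been recorded.

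A second approach is to accept the product bound. This is the basis of the maximum-modulus intervals for unequal variances of \citet{dalal1978} \citep[see][Chapter 7]{hochberg1987}, and of the confidence region for rankings of \citet{klein2020}. These methods are valid in finite samples, but they use the exponent $k$ even when the target is a space of contrasts of much smaller dimension.

The closest earlier result comes from convex geometry. \citet{barthe2005} show that every $d$-dimensional central section of the cube $[-a,a]^k$ has Gaussian measure at least that of $[-a,a]^d$. Since a projection contains the corresponding section, this yields $\PP(\cF_A)\ge(1-\beta)^{k-m}$ for normal estimates with known variances. That deduction uses rotation invariance, and bars that are a common multiple of the true standard errors. It does not cover separately estimated variances, discrete data, or non-normal errors, all of which we treat here.

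\section{Coverage by counting faces}

\subsection{A reduction to three-valued intervals}

Throughout, write $b=\beta/2$. We say that $I=[L,U]$ is {\em tail-valid} for $\theta$ at level $1-\beta$ if $\PP(L>\theta)\le b$, $\PP(U<\theta)\le b$, and
\begin{align}
(1-b)\,\PP(L>z)&\le b\,\PP(U\ge z)\qquad\text{for all }z>\theta,\label{eq:up}\\
(1-b)\,\PP(U<z)&\le b\,\PP(L\le z)\qquad\text{for all }z<\theta.\label{eq:down}
\end{align}
Condition \eqref{eq:up} concerns an interval that reaches a false value $z>\theta$. It says that such an interval passes entirely beyond $z$ with conditional probability at most $b/(1-b)$, the same bound that would apply if $z$ were the true value. Tail-validity is preserved when we increase $\beta$, or apply a continuous strictly increasing change of scale. We call $I$ {\em symmetric} if $U-\theta$ and $\theta-L$ have the same law. Section~\ref{sec:verify} verifies the condition for the standard constructions.

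The extreme examples take only three values. Let $\epsilon$ equal $0$, $+1$, $-1$ with probabilities $1-2b$, $b$, $b$. For $z^-,z^+\ge0$, define
\begin{equation}\label{eq:three}
I^*(z^-,z^+;\epsilon)=
\begin{cases}
[-z^-,z^+]&\text{if }\epsilon=0,\\
\{z^+\}&\text{if }\epsilon=+1,\\
\{-z^-\}&\text{if }\epsilon=-1.
\end{cases}
\end{equation}
This interval is tail-valid for $0$. The next lemma shows that mixtures of such intervals are least favorable.

\begin{lemma}\label{lem:three}
Let $I$ be tail-valid for $0$, with finite endpoints. There are random variables $Z^-,Z^+\in[0,\infty)$, independent of $\epsilon$, such that $I^*=I^*(Z^-,Z^+;\epsilon)$ satisfies
\[
\PP(I\cap J\ne\emptyset)\;\ge\;\PP(I^*\cap J\ne\emptyset)\qquad\text{for every closed interval }J\subseteq\RR.
\]
If $I$ is symmetric, we may take $Z^-=Z^+$.
\end{lemma}

\begin{proof}
For $z\ge0$, specify the marginal laws by
\[
\PP(Z^+>z)=1\wedge\frac{\PP(U>z)}{1-b},\qquad
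\PP(Z^->z)=1\wedge\frac{\PP(L<-z)}{1-b}.
\]
Both right-hand sides are non-increasing, right-continuous, and tend to zero. The coupling of $Z^-$ and $Z^+$ is arbitrary. In the symmetric case their laws agree, so we may take them equal.

Let $L^*\le U^*$ be the endpoints of $I^*$. We claim that
\begin{equation}\label{eq:dom}
\PP(L>u)\le\PP(L^*>u)\qquad\text{for all }u\in\RR.
\end{equation}
If $u\ge0$, letting $z\downarrow u$ in \eqref{eq:up} gives $(1-b)\PP(L>u)\le b\,\PP(U>u)$. We also have $\PP(L>u)\le b$. Therefore
\[
\PP(L>u)\le b\,\PP(Z^+>u)=\PP(L^*>u).
\]
If $u<0$, then $L^*\le u$ exactly when $\epsilon\ne+1$ and $Z^-\ge-u$. Thus
\[
\PP(L^*\le u)=(1-b)\lim_{z\uparrow-u}\PP(Z^->z)\le\lim_{z\uparrow-u}\PP(L<-z)=\PP(L\le u).
\]
This proves \eqref{eq:dom}. Reflecting about zero and using \eqref{eq:down} gives $\PP(U<l)\le\PP(U^*<l)$ for all $l\in\RR$.

Finally, let $J$ have endpoints $l\le u$, possibly infinite. The events $\{L>u\}$ and $\{U<l\}$ are disjoint, so
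\[
\PP(I\cap J=\emptyset)=\PP(L>u)+\PP(U<l)\le\PP(L^*>u)+\PP(U^*<l)=\PP(I^*\cap J=\emptyset).\qedhere
\]
\end{proof}

\subsection{The main result}

We need two facts about polytopes. An $m$-dimensional polytope $Q$ is {\em simple} if each vertex lies on exactly $m$ facets. Let $N_j(Q)$ be its number of faces of dimension $m-j$, for $j=0,\ldots,m$, so that $N_0(Q)=1$. Every $m$-dimensional polytope has at least as many faces of each dimension as the simplex \citep[see, e.g.,][]{ziegler1995}:
\begin{equation}\label{eq:simplex}
N_j(Q)\ge\binom{m+1}{j}.
\end{equation}
If $Q$ is simple and $Q=-Q$, it has at least as many as the cube:
\begin{equation}\label{eq:cube}
N_j(Q)\ge2^j\binom mj.
\end{equation}
The case $j=m$ of \eqref{eq:cube} is due to \citet{barany1982}. In general, \citet{stanley1987} proves that the $h$-vector of a centrally symmetric simplicial $m$-polytope satisfies $h_i\ge\binom mi$ for $0\le i\le m$. Applying this to the polar of $Q$ gives
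\[
N_j(Q)=\sum_{i\le j}\binom{m-i}{j-i}h_i\;\ge\;\sum_{i\le j}\binom{m-i}{j-i}\binom mi=2^j\binom mj.
\]

\begin{theorem}[Degrees of freedom]\label{thm:main}
Assume $I_1,\ldots,I_k$ are independent, and $I_i$ is tail-valid for $\theta_i$ at level $1-\beta$. Let $A$ be any $k\times m$ matrix of rank $m$, with $1\le m<k$.
\begin{enumerate}
\item If every $I_i$ is symmetric, then $\PP(\cF_A)\ge(1-\beta)^{k-m}$.
\item Without symmetry,
\[
\PP(\cF_A)\ge(1-\beta)^{k-m-1}\left\{\left(1-\tfrac\beta2\right)^{m+1}-\left(\tfrac\beta2\right)^{m+1}\right\}.
\]
\end{enumerate}
For $m=1$ the two bounds coincide. In particular, with or without symmetry, the overlap rule has $\mathrm{FWER}\le1-(1-\beta)^{k-1}$.
\end{theorem}

\begin{proof}
After translating each interval we may assume $\theta=0$. We may also assume that the endpoints are finite. Indeed, clipping $L_i$ and $U_i$ to $[-M,M]$ preserves tail-validity and symmetry. The clipped interval is a subset of $I_i$ unless $I_i$ misses $[-M,M]$, an event whose probability tends to zero as $M\to\infty$.

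\paragraph{Step 1: Replacement.}
Fix $i$ and condition on the other intervals. Then $\cF_A$ occurs if and only if $I_i$ meets
\[
J=\{a_i^\top\eta:\ a_j^\top\eta\in I_j\text{ for all }j\ne i\}.
\]
As the linear image of a polyhedron, $J$ is either empty or a closed interval, and it is independent of $I_i$. By Lemma~\ref{lem:three}, replacing $I_i$ with an independently drawn $I_i^*=I^*(Z_i^-,Z_i^+;\epsilon_i)$ cannot increase $\PP(\cF_A)$. We make this replacement for $i=1,\ldots,k$ in turn, and then condition on all of the $Z_i^\pm$.

It now suffices to bound, for each fixed $z=(z_i^-,z_i^+)_{i\le k}\in[0,\infty)^{2k}$,
\[
\Psi(z)=\PP\big(\text{there is an }\eta\text{ with }a_i^\top\eta\in I^*(z_i^-,z_i^+;\epsilon_i)\text{ for all }i\big).
\]
For the first claim we need only consider $z$ with $z_i^-=z_i^+$ for all $i$.

\paragraph{Step 2: General position.}
For a fixed value of $(\epsilon_1,\ldots,\epsilon_k)$, the set of $z$ for which a suitable $\eta$ exists is the projection of a polyhedron, and so is closed. Hence $\Psi$ is upper semicontinuous, and a lower bound that holds on a dense set of $z$ holds at all its limit points.

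Call the hyperplane conditions $a_i^\top\eta=z_i^+$ and $a_i^\top\eta=-z_i^-$ the {\em walls} of row $i$. For each minimal linearly dependent set $C$ of rows, fix a relation $\sum_{i\in C}\lambda_ia_i=0$ with all $\lambda_i\ne0$. We may assume that all coordinates of $z$ are positive, and that
\[
\sum_{i\in C}\lambda_iw_i\ne0\qquad\text{for every such }C\text{ and every choice of }w_i\in\{z_i^+,-z_i^-\}.
\]
This excludes finitely many proper hyperplanes, also within the subspace where $z_i^-=z_i^+$. Under this assumption, the walls through any one point come from distinct and linearly independent rows.

\paragraph{Step 3: Counting.}
Consider
\[
Q=\{\eta\in\RR^m:\ -z_i^-\le a_i^\top\eta\le z_i^+\text{ for all }i\}.
\]
This polyhedron is bounded because $A$ has rank $m$, and it contains the origin in its interior. The normals of the walls containing a face of dimension $m-j$ span a space of dimension $j$. By Step 2 they are independent, so there are exactly $j$ such walls. In particular $Q$ is simple.

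To each face assign a sign pattern: put $\epsilon_i=+1$ or $-1$ if the face lies in the upper or lower wall of row $i$, and $\epsilon_i=0$ otherwise. A face is the intersection of $Q$ with the walls that contain it, so different faces have different patterns. The pattern of a face of dimension $m-j$ has probability $b^j(1-2b)^{k-j}$. When it occurs, any point of the face is a suitable $\eta$. Therefore
\begin{equation}\label{eq:count}
\Psi(z)\ge\sum_{j=0}^mN_j(Q)\,b^j(1-2b)^{k-j}.
\end{equation}
In the symmetric case $Q=-Q$, and \eqref{eq:cube} gives
\[
\Psi(z)\ge(1-2b)^{k-m}\sum_{j=0}^m\binom mj(2b)^j(1-2b)^{m-j}=(1-2b)^{k-m}.
\]
In general, \eqref{eq:simplex} gives
\[
\Psi(z)\ge\sum_{j=0}^m\binom{m+1}jb^j(1-2b)^{k-j}=(1-2b)^{k-m-1}\big\{(1-b)^{m+1}-b^{m+1}\big\}.
\]
When $m=1$ the term in braces is $1-2b$. The statement about the FWER follows from \eqref{eq:fwer}.
\end{proof}

\begin{remark}
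As $\beta\to0$, the two bounds are $1-(k-m)\beta+O(\beta^2)$ and $1-\{k-(m+1)/2\}\beta+O(\beta^2)$. Thus $m$ fitted parameters save $m$ degrees of freedom under symmetry, and $(m+1)/2$ without it.
\end{remark}

\begin{remark}
For $m=1$ the polytope $Q$ is a segment, so the result on the overlap rule needs neither \eqref{eq:simplex} nor \eqref{eq:cube}. If the intervals have different levels $1-\beta_i$, each endpoint of the segment contributes at least $\prod_i(1-\beta_i)\cdot\beta_{\min}/\{2(1-\beta_{\min})\}$ to the count. The same proof then gives $\PP(\cF_{\mathbf 1})\ge\prod_i(1-\beta_i)/(1-\beta_{\min})$.
\end{remark}

\subsection{Sharpness}

Neither bound can be improved. For exact equal-tailed intervals, the tail condition cannot be weakened either.

\begin{proposition}\label{prop:sharp}
Take all true parameters to be zero.
\begin{enumerate}
\item Let $I_1,\ldots,I_k$ be independent compact intervals with $\PP(0\in I_i)=1-\beta$, and let $B$ index $m$ linearly independent rows of $A$. If $I_i$ is replaced by $\delta I_i$ for each $i\in B$, then $\limsup_{\delta\downarrow0}\PP(\cF_A)\le(1-\beta)^{k-m}$.
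\item For all $k>m$, there are a matrix $A$ and tail-valid intervals attaining equality in the second claim of Theorem~\ref{thm:main}.
\item Suppose $\PP(L>0)=\PP(U<0)=b$, but $I$ is not tail-valid. Then there is an independent tail-valid interval $I'$ with $\PP(I\cap I'=\emptyset)>\beta$.
\end{enumerate}
\end{proposition}

The proof is in Appendix~\ref{app:proofs}. The first claim shows that the symmetric bound is sharp for every matrix $A$, within any family of exact symmetric intervals that is closed under rescaling.

\subsection{Verifying the tail condition}\label{sec:verify}

The next result, also proved in Appendix~\ref{app:proofs}, covers the exact intervals in everyday use.

\begin{proposition}\label{prop:valid}
Each of the following intervals is tail-valid for $\theta$ at level $1-2b$.
\begin{enumerate}
\item $[X-W,X+W]$, where $X-\theta$ has an even log-concave density, $W\ge0$ is independent of $X$, and $\PP(X-\theta>W)=b$. This interval is symmetric.
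\item $[L(T),U(T)]$, where the laws of $T$ have monotone likelihood ratio in $T$ and are indexed by an interval $\Theta$. Here $L\le U$ are non-decreasing functions with values in the closure of $\Theta$, and $\PP_z(L>z)\le b$ and $\PP_z(U<z)\le b$ for every $z\in\Theta$.
\item $[X_{(r)},X_{(n+1-r)}]$, formed from an i.i.d.\ sample from any distribution with median $\theta$, where $r\le n/2$ and $\PP\{\mathrm{Binom}(n,1/2)\le r-1\}\le b$. This interval is symmetric if the distribution is symmetric about $\theta$.
\end{enumerate}
\end{proposition}

\section{Examples}

\subsection{Gabriel's comparison intervals}

Let $X_i\sim N(\theta_i,\sigma^2v_i)$ independently, with known $v_i>0$, and let $\nu S^2/\sigma^2\sim\chi^2_\nu$ be independent of $X$. In a one-way layout $v_i=1/n_i$. Consider bars $X_i\pm aS\sqrt{v_i}$ with $a>0$. \citet{gabriel1978} takes $a\sqrt2$ to be the upper-$\alpha$ point of the studentized maximum modulus of $\binom k2$ variables with $\nu$ degrees of freedom.

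\begin{corollary}\label{cor:gabriel}
For every $a$, $k$ and $\nu$,
\[
\sup_{\theta,\,v}\ \mathrm{FWER}=1-\EE\big[\{2\Phi(aS/\sigma)-1\}^{k-1}\big].
\]
\end{corollary}

\begin{proof}
Given $S$, the bars are independent and tail-valid with $b=\Phi(-aS/\sigma)$, so Theorem~\ref{thm:main} gives the upper bound. For the lower bound take $\theta=0$ and let $v_1\to0$. Then apply Proposition~\ref{prop:sharp} conditionally on $S$, the equality case of \eqref{eq:fwer}, and Fatou's lemma.
\end{proof}

As noted in Section~\ref{sec:prior}, this particular corollary can also be deduced from \citet{barthe2005}. It shows that the smallest multiplier valid for all designs is the maximum modulus point for $k-1$ variables. Table~\ref{tab:gabriel} evaluates the formulas. At a nominal level of 5\%, the worst-case error of Gabriel's intervals is more than three times too large.

\begin{table}[h]
\centering
\begin{tabular}{lccccc}
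\toprule
Number of groups $k$ & 2 & 3 & 5 & 10 & 20\\
\midrule
Gabriel's multiplier & 1.39 & 1.69 & 1.98 & 2.30 & 2.58\\
Its worst-case FWER & 0.17 & 0.17 & 0.18 & 0.18 & 0.17\\
Smallest multiplier valid for all designs & 1.96 & 2.24 & 2.49 & 2.77 & 3.00\\
Multiplier from the product bound & 2.24 & 2.39 & 2.57 & 2.80 & 3.02\\
\bottomrule
\end{tabular}
\caption{Error bars for normal means with $\alpha=0.05$ and $\nu=\infty$.}\label{tab:gabriel}
\end{table}

\subsection{Linear hypotheses with unknown unequal variances}

Next consider $k$ independent normal samples with means $\theta_i$, arbitrary unknown variances, and sizes $n_i\ge2$. Let $I_i=\bar X_i\pm W_i$ be the usual Student interval at level $1-\beta$, computed from sample $i$ alone.

\begin{corollary}\label{cor:student}
For every subspace $\cL\subset\RR^k$ of dimension $d$, with $1\le d<k$,
\[
\inf_{\text{variances}}\ \PP\Big(\big|c^\top(\bar X-\theta)\big|\le\sum_i|c_i|W_i\ \text{ for all }c\in\cL\Big)=(1-\beta)^d.
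\]
\end{corollary}

\begin{proof}
Let the columns of $A$ be a basis of $\cL^\perp$, so that $m=k-d$. By the separating hyperplane theorem, the compact box $\prod_i(I_i-\theta_i)$ misses $\cL^\perp$ if and only if some $c\in\cL$ has a strictly positive inner product with every point of the box. Hence the displayed event is $\cF_A$. The lower bound follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:valid}. Multiplying the $i$th standard deviation by $\delta$ multiplies $I_i-\theta_i$ by $\delta$ in law, so Proposition~\ref{prop:sharp} shows that the bound is approached.
\end{proof}

For the interactions in an $r\times s$ layout, for example, the exponent falls from $rs$ to $(r-1)(s-1)$.

The result can also be read as a lack-of-fit test. Let $p_i(t)$ be the two-sided Student $p$-value for $\theta_i=t$, and define
\[
p^*=\max_\eta\min_i\,p_i(a_i^\top\eta).
\]
If $\theta$ lies in the column space of $A$, then $\{p^*\ge\beta\}=\cF_A$. Therefore $1-(1-p^*)^{k-m}$ is a valid $p$-value, and the resulting test has size exactly equal to its nominal level. It can be computed by bisection on $\beta$, solving one linear feasibility problem at each step.

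\subsection{Counts, medians and rankings}

The second part of Proposition~\ref{prop:valid} includes the Clopper--Pearson interval for a proportion, the Garwood interval for a Poisson rate, and the chi-square interval for a normal variance. The third part covers medians of populations with arbitrary and different shapes. In all of these cases, and in any combination of them, the overlap rule with $\beta=1-(1-\alpha)^{1/(k-1)}$ controls the FWER at level $\alpha$. For $k=2$, disjoint 95\% intervals establish a difference and its direction at the 5\% level, with no appeal to normal approximation.

When the overlap rule makes no error, the rank of every $\theta_i$, with ties broken arbitrarily, lies between
\[
1+\#\{j:U_j<L_i\}\qquad\text{and}\qquad k-\#\{j:L_j>U_i\}.
\]
These are the rank intervals of \citet{klein2020}, which may therefore be computed with $k-1$ in place of $k$.

Finally, tail-validity is unaffected by a change to the link scale. The second claim of Theorem~\ref{thm:main} thus gives a finite-sample lack-of-fit test for grouped logistic or Poisson regression.

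\section{Discussion}

We have found the sharp worst-case probability that a correct linear model fails to pass through independent error bars. The answer depends only on the number of bars, the number of parameters, and whether the bars are symmetric. The two cases correspond to the two extremal polytopes, the cube and the simplex.

\subsection{Comparison with pairwise methods}

Our bounds are sharp over all designs, but they are conservative when the standard errors are similar. For normal means with a common variance, the Tukey--Kramer intervals are valid under any imbalance \citep{hayter1984}, and they will usually be shorter. For two samples, the melded intervals of \citet{fay2015} are a natural alternative. The attraction of the overlap rule is that it needs only one interval per group, and that its guarantee holds across very different sampling models.

\subsection{Extension: asymmetric families and dependence}

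Two questions are left open. First, the asymmetric bound is sharp over all tail-valid intervals, but for $m\ge2$ we do not know whether it can be improved within a particular family, such as the binomial. Second, Step 1 of the proof uses independence in an essential way. Apart from a shared scale estimate, as in Corollary~\ref{cor:gabriel}, our results say nothing about correlated estimates.

\appendix

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
{\em Claim 1.} Fix a realization of the intervals. The rows indexed by $B$ form a basis, so any $\eta$ with $a_i^\top\eta\in\delta I_i$ for all $i\in B$ has norm $O(\delta)$. Suppose $\cF_A$ occurs along a sequence $\delta\downarrow0$. Since the intervals are closed, $0\in I_i$ for every $i\notin B$. This event has probability $(1-\beta)^{k-m}$, and the reverse Fatou lemma completes the argument.

{\em Claim 2.} Let $a_1,\ldots,a_{m+1}$ span $\RR^m$ and sum to zero, with the remaining rows arbitrary. Use the intervals \eqref{eq:three} with $z_i^+=1$ for $i\le m+1$. Take all other $z_i^\pm$ so large that the simplex $\{\eta:a_i^\top\eta\le1,\ i\le m+1\}$ satisfies the other constraints strictly. Then $Q$ is this simplex. A sign pattern admits a suitable $\eta$ exactly when it selects at most $m$ of the $m+1$ facets and no other wall. Hence \eqref{eq:count} and \eqref{eq:simplex} both hold with equality.

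{\em Claim 3.} After reflecting if necessary, suppose \eqref{eq:up} fails at some $z>0$, and take $I'=I^*(0,z;\epsilon)$. Conditioning on $\epsilon$,
\begin{align*}
\PP(I\cap I'=\emptyset)&=(1-2b)\{\PP(L>z)+b\}+b\{\PP(L>z)+\PP(U<z)\}+b\cdot2b\\
&=2b+(1-b)\PP(L>z)-b\,\PP(U\ge z)\;>\;\beta.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:valid}]
In each case we check $\PP(L>\theta)\le b$ and \eqref{eq:up}. The other two requirements follow by reflection.

{\em Claim 1.} Take $\theta=0$, so that $\PP(L>0)=b$ and $\PP(U>0)=1-b$. The survival function $G(x)=\PP(X>x)$ is log-concave. For $z,w,w'\ge0$, the points $w$ and $z-w'$ lie between $-w'$ and $z+w$ and have the same sum. Therefore
\[
G(z+w)\,G(-w')\le G(w)\,G(z-w').
\]
Substituting independent copies of $W$ for $w$ and $w'$ and taking expectations gives $\PP(L>z)(1-b)\le b\,\PP(U>z)$.

{\em Claim 2.} The bound $\PP_\theta(L>\theta)\le b$ is assumed. If $z\ge\sup\Theta$, the left side of \eqref{eq:up} is zero, so let $z\in\Theta$ with $z>\theta$. The events $E=\{L>z\}$ and $F=\{U\ge z\}$ are upper sets in $T$, with $E\subseteq F$. The densities satisfy $f_\theta(t)f_z(s)\le f_z(t)f_\theta(s)$ for $s<t$. Integrating over $t\in E$ and $s\in F\setminus E$, and adding $\PP_\theta(E)\PP_z(E)$ to both sides, gives
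\begin{equation}\label{eq:mlr}
\PP_\theta(E)\,\PP_z(F)\le\PP_z(E)\,\PP_\theta(F).
\end{equation}
Since $\PP_z(F)\ge1-b$ and $\PP_z(E)\le b$, this implies \eqref{eq:up}.

{\em Claim 3.} For $z\ge\theta$, let $N=\#\{j:X_j>z\}$. Then $N\sim\mathrm{Binom}(n,u)$ with $u\le1/2$, and
\[
E=\{L>z\}=\{N\ge n+1-r\},\qquad F=\{U>z\}=\{N\ge r\}.
\]
These are nested upper sets, with $\PP_{1/2}(E)\le b$ and $\PP_{1/2}(F)\ge1-b$. Applying \eqref{eq:mlr} to the binomial family, with parameters $u$ and $1/2$, gives $(1-b)\PP_u(E)\le b\,\PP_u(F)$. Finally, at $z=\theta$ we have $\PP_u(E)\le\PP_{1/2}(E)\le b$.
\end{proof}

\end{document}
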